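# Estimation in nonseparable triangular models with a strong or weak binary instrument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Encouragement designs and policy reforms often supply a binary instrument for a continuous treatment. Such an instrument is known to identify the structural function of a nonseparable triangular model when the two treatment quantile functions meet. We determine the minimax rate for estimating this function in the uniform norm, including its logarithmic factor and its dependence on the strength of the instrument. For smoothness $s>1$, a strong instrument and transversal contact, the rate is $n^{-s/(2s+1)}\log n$. For strength $b$ and contact of order $m\ge2$, it is $(nb^2)^{-s/(2s+2m-1)}$. A single estimator, based on integrating differences between rank-matched observations, attains these rates without knowledge of $b$, $m$ or the contact points.

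## 1. Introduction

The effect of a dose, a price or a length of schooling must often be learned from an instrument with only two values. A standard model is

$$Y=g(X,\varepsilon),\qquad X=q_Z(V),\qquad Z\in\{0,1\}\text{ independent of }(\varepsilon,V).\tag{1.1}$$

Here $g(x,\cdot)$, $q_0$ and $q_1$ are unknown increasing functions, and $V$ is uniform on $[0,1]$. The treatment $X$ is endogenous because $\varepsilon$ and $V$ are dependent. Let $e_\tau$ be the $\tau$-quantile of $\varepsilon$. The target is $g_\tau(x)=g(x,e_\tau)$, the $\tau$-quantile of the outcome under treatment $x$, on the support $\mathcal X=q_0[0,1]\cup q_1[0,1]$.

Most nonparametric methods require a continuous instrument. This applies to the control function methods of Newey, Powell and Vella (1999) and Imbens and Newey (2009), and to the instrumental regression for which Chen and Christensen (2013) found optimal uniform rates. Torgovitsky (2015) and D'Haultfœuille and Février (2015) discovered that a binary instrument identifies $g_\tau$ in (1.1) when $q_0$ and $q_1$ meet. They compare units of equal rank in the two arms and iterate the comparison infinitely often, toward a contact point.

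Less is known about estimation. Torgovitsky (2017) proposed a minimum distance estimator, with distribution theory for a finite-dimensional family of functions $g$. Centorrino, Fève and Florens (2019) treated an additively separable model with a discrete instrument, and obtained upper bounds under source conditions on a linearized operator. To our knowledge, the nonparametric rate in (1.1) has remained unknown. In particular, the identification argument does not say whether its infinitely many steps make the problem mildly or severely ill-posed.

The difficulty is one of high correlation. The matched treatments $q_0(v)$ and $q_1(v)$ almost coincide near a contact point, and they do so everywhere if the instrument is weak. We describe both effects by

$$q_1(v)-q_0(v)=b\,D(v)\prod_{j=1}^J(v-v_j)^{m_j},\qquad m=\max_j m_j,\tag{1.2}$$

where $D$ is smooth and does not vanish, and $b\in(0,1]$ may depend on the sample size.

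Our starting point is an idea of Jiang, Fan and Fan (2010) for additive models with highly correlated covariates. They remove a nuisance effect by differencing, read the difference as a varying coefficient model for a derivative, and integrate. Han (2020) related weak instruments to such concurvity in the additive triangular model. Here we replace the Taylor approximation by an exact telescoping identity and integrate one dyadic scale at a time. With about $n$ units in each arm, this gives the rate

$$r_n(b,m)=(nb^2)^{-s/(2s+2m-1)}+1\{m=1\}\,(nb)^{-s/(2s+1)}\log n,\tag{1.3}$$

which we show to be optimal.

Section 2 constructs the estimator and bounds its risk. Section 3 gives the matching lower bound, and Section 4 gives examples. Section 5 lists remaining questions. The conditions and proofs are in Appendices A and B.

## 2. Estimation by integrating matched differences

Write $\|\cdot\|_s$ for the Hölder norm of order $s>1$, and put $d=\lceil s\rceil$. Let $\mathcal P(b,m)$ be the class of models that satisfy (1.1), (1.2) and the conditions in Appendix A. Let $\mathcal Q(b,m)$ be the class of their first stages $q=(q_0,q_1)$. Positive constants $c,C$ depend only on the constants $s,L,M,\tau_0$ of Appendix A. The loss is

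$$\|\hat g-g\|=\sup_{\tau_0\le\tau\le1-\tau_0}\ \sup_{x\in\mathcal X}|\hat g_\tau(x)-g_\tau(x)|.$$

### 2.1. Matched differences

The ball $\Gamma=\{\gamma:\|\gamma\|_s\le3L^2\}$ of functions on $[0,1]$ contains every $g_\tau$ in the loss. For a candidate $\gamma\in\Gamma$, define $u$ by $g(x,u(x))=\gamma(x)$. The candidate equals $g_\tau$ exactly when $u\equiv e_\tau$.

Let $F(e|v)$ and $p(e|v)$ be the conditional distribution function and density of $\varepsilon$ given $V=v$. Put

$$H_z^\gamma(v)=P\{Y\le\gamma(X)\mid V=v,Z=z\}=F\{u(q_z(v))\mid v\}.$$

Differencing the arms gives

$$H_1^\gamma-H_0^\gamma=\bar p\cdot(u\circ q_1-u\circ q_0),\tag{2.1}$$

where $\bar p(v)=\int_0^1p\{(1-t)u(q_0(v))+tu(q_1(v))\mid v\}\,dt$. The confounding survives only as a positive multiplier. When $q_0$ and $q_1$ are close, the right side is about $\bar p\,(q_1-q_0)\,u'\circ q_0$. This suggests integrating the difference with a weight of order $1/|q_1-q_0|$.

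For the sample version, sort the $n_z$ observations $(X_{zi},Y_{zi})$ of arm $z$ by increasing treatment. For $(i-1)/n_z<v\le i/n_z$, set

$$\hat q_z(v)=X_{zi},\qquad \hat H_z^\gamma(v)=1\{Y_{zi}\le\gamma(X_{zi})\}.$$

### 2.2. Integration weights

Fix $q\in\mathcal Q(b,m)$ with $nb^2\ge C_0:=(4L)^{2s+2M}$. Cut $[0,1]$ at the contact points $v_j$ and at the midpoints between consecutive ones. Call the pieces *branches*. Each branch has length $\ell\ge1/(2L)$ and has one contact point, of order $\mu$ say, as an endpoint. Measuring distance from this point identifies the branch with $[0,\ell]$.

On a branch, let $q_+$ be whichever of $q_0,q_1$ is farther from their common value at the contact point, and let $q_-$ be the other. The map $\pi=q_+^{-1}\circ q_-$ sends $[0,\ell]$ into itself and moves points toward $0$. Write $\pi^j$ for its $j$th iterate.

Put $\rho=(nb^2)^{-1/(2s+2\mu-1)}$, so that $\rho\le\ell/2$. Choose $K$ with $a_0=2^{-K}\ell\in[\rho,2\rho)$. For $0\le k\le K$, define $a_k=2^ka_0$, $\beta_k=ba_k^{\mu-1}$ and

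$$h_k=c_1\max\{2^{-k}\rho,\ (n\beta_k)^{-1/(2s+1)}\},\qquad \sigma_k=2^{-k/2}\rho^s+(n\beta_k)^{-s/(2s+1)}.$$

The small constant $c_1\le1$ is fixed in the proof of Theorem 2.1.

For $k\ge1$, divide $(a_{k-1},a_k]$ into equal *cells of level $k$*, of length between $h_k/2$ and $h_k$. Let $N_k$ be the least $N$ with $\pi^N(a_k)\le a_{k-1}$. For such a cell $I$ with left endpoint $v_I$, and $0\le l<d$, put

$$w_{I,l}(v)=|I|^{-1}\{(v-v_I)/|I|\}^l\,1_I(v).$$

Define the weight $W_{I,l}\ge0$ by

$$\int W_{I,l}f=\sum_{j=0}^{N_k-1}\int w_{I,l}(v)f(\pi^jv)\,dv\quad\text{for all bounded }f.\tag{2.2}$$

The only cell of level $0$ is $I_0=[0,a_0]$, with $W_{I_0,l}=1_{I_0}/(\beta_0a_0)$. For a cell $I$ of level $k$, let

$$T_I(f)=\sigma_k^{-1}\max_{l<d}\ \sup_{t_1<t_2}\Big|\int_{t_1}^{t_2}W_{I,l}f\Big|.$$

A *chain* is a sequence of cells ending at $I_0$, in which each cell $I$ of level $k\ge1$ is followed by a cell that meets $\pi^{N_k}(I)$. Levels strictly decrease along a chain. Writing $k(\mathcal C)$ for the first level of a chain $\mathcal C$, define the seminorm

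$$S_q(f)=\max_{\text{branches}}\ \max_{\mathcal C}\ \frac1{k(\mathcal C)+1}\sum_{I\in\mathcal C}T_I(f).$$

Averaging along chains avoids the extra logarithmic factor that a maximum over cells would cost. The next theorem is a quantitative form of the identification argument.

**Theorem 2.1.** *Let $q\in\mathcal Q(b,m)$, $nb^2\ge C_0$ and $\|u\|_s\le L'$. Then*

$$\max_{\mathcal X}u-\min_{\mathcal X}u\le C\,r_n(b,m)\,\{L'+S_q(u\circ q_1-u\circ q_0)\}.$$

### 2.3. The estimator and its rate

Let $\zeta(q)=\sqrt n\max_z\|\hat q_z-q_z\|_\infty$. Among all triples $(b,m,q)$ with $nb^2\ge C_0$, $m\le M$ and $q\in\mathcal Q(b,m)$, choose $(\tilde b,\tilde m,\tilde q)$ to minimize

$$r_n(b,m)\{1+\zeta(q)\}\tag{2.3}$$

to within a factor of two. Then take

$$\hat g_\tau\in\arg\min_{\gamma\in\Gamma}\Big\{S_{\tilde q}(\hat H_1^\gamma-\hat H_0^\gamma)+\sqrt n\,\Big|\int_0^1\hat H_0^\gamma-\tau\Big|\Big\}.\tag{2.4}$$

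The criterion takes finitely many values, so a minimizer exists.

**Theorem 2.2.** *For all $n\ge C_0$, $b\in(0,1]$ and $m\le M$,*

$$\sup_{\mathcal P(b,m)}E\|\hat g-g\|\le C\min\{1,r_n(b,m)\}.$$

**Remark 2.1.** The estimator does not use the true $b$, $m$ or contact points. Also, the density $p(e|v)$ need only be Lipschitz, however large $s$ is, because it is differenced out and never estimated.

**Remark 2.2.** Fitting by comparison of the two arms at equal ranks follows Torgovitsky (2017). Fitting a smooth curve by a multiscale norm of residuals goes back to Nemirovski (1985).

## 3. Optimality of the rate

**Theorem 3.1.** *For all sufficiently large $n$, and all $b\in(0,1]$ and $m\le M$,*

$$\inf_{\check g}\ \sup_{\mathcal P(b,m)}E\|\check g-g\|\ge c\min\{1,r_n(b,m)\},$$

*where the infimum is over all estimators. The bound already holds in a submodel with a known first stage, additive $g$ and Gaussian noise. For $m\ge2$, that first stage may be any member of $\mathcal Q(b,m)$.*

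**Corollary 3.1.** *The minimax risk over $\mathcal P(b,m)$ is of exact order $\min\{1,r_n(b,m)\}$. Uniformly consistent estimation is possible if and only if $nb^2\to\infty$.*

**Remark 3.1.** With an exogenous regressor, the optimal uniform rate is $(\log n/n)^{s/(2s+1)}$ [Stone (1982)]. Thus for $b=m=1$ the whole price of endogeneity is the factor $(\log n)^{(s+1)/(2s+1)}$. Nonseparability and ignorance of the first stage cost only a constant.

## 4. Examples

Take $q_0(v)=v$ and $s=2$.

*Transversal contact.* If $q_1(v)=v+bv(1-v)/2$, then $m=1$. For fixed $b$, the risk of (2.4) is $O(n^{-2/5}\log n)$. For $b=n^{-a}$ with $0<a<1/2$, it is $O\{(nb^2)^{-2/5}\}$, with no logarithm. The effective sample size $nb^2$ has the same form as the one Jiang, Fan and Fan (2010) found for additive models.

*Tangential contact.* If $q_1(v)=v+bv^2(1-v)^2$, the instrument hardly moves units of extreme rank, and $m=2$. For fixed $b$, the optimal rate is $n^{-2/7}$.

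More generally, any two distinct real-analytic quantile functions with values in $[0,1]$, positive derivatives and a common point satisfy the first-stage conditions for some $L$ and $M$.

## 5. Discussion

The accuracy obtainable from a binary instrument is governed by its strength and by the order of contact of the two first stages. The results here are theoretical, and the following questions remain.

1. The minimization (2.4) is not convex, and we give no efficient algorithm for it.
2. The estimator uses $s$ and $L$. Adaptation to them, and confidence bands, need further work.
3. With three or more instrument values, identification is possible without contact [D'Haultfœuille and Février (2015)]. Our results do not cover that case.

## Appendix A: Conditions

Fix $s>1$, an integer $M\ge1$ and $\tau_0\in(0,1/2)$. Let $L$ be sufficiently large in terms of these. The norm $\|f\|_s$ is the sum of the uniform norms of the derivatives of orders $0,\dots,d-1$ and the $(s-d+1)$-Hölder seminorms of those of order $d-1$.

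(i) On $[0,1]\times\mathbb R$, we have $|g(x,0)|\le L$, $\partial_eg\ge1/L$, $\|\partial_xg\|_{s-1}\le L$ and $\|\partial_eg\|_{s-1}\le L$.

(ii) $F(e|v)$ and $p(e|v)$ are $L$-Lipschitz in $(e,v)$, and $p(e|v)\ge L^{-1}\exp(-Le^2)$. Also $|e_\tau|\le L$ for $\tau_0\le\tau\le1-\tau_0$.

(iii) Each $q_z$ maps $[0,1]$ into $[0,1]$, satisfies $q_z'\ge1/L$, and has derivatives up to order $d+1$ bounded by $L$.

(iv) In (1.2), $J\ge1$, the $v_j\in[0,1]$ are distinct, and $m_j\in\{1,\dots,M\}$. Distinct points of $\{0,1,v_1,\dots,v_J\}$ are at least $1/L$ apart. Further, $|D|\ge1/L$, and the derivatives of $D$ of orders $0,\dots,d$ are bounded by $L$.

(v) We condition on the instruments. The units are independent, and $n\le n_0,n_1\le Ln$.

## Appendix B: Proofs of theorems

**Lemma B.1.** *The following hold on each branch.*

(a) *For $k\ge1$ and $j\le N_k$, the map $y\mapsto\pi^j(a_ky)/a_k$ on $[0,1]$ has first derivative in $[c,C]$ and derivatives up to order $d$ bounded by $C$.*

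(b) *Every weight $W$ of level $k$ satisfies $\int W\le C/\beta_k$ and $\|W\|_\infty\le Cn\beta_k\sigma_k^2$. For $k\ge1$ it is supported in $[ca_k,a_k]$.*

(c) *At most $e^{C(k+1)}$ chains begin at level $k$.*

(d) *The sequence $\sigma_k$ is nonincreasing, $\sigma_0\le2$, and $\sum_k\sigma_k\le Cr_n(b,m)$.*

*Proof.* We have $L^{-2}\le\pi'\le L^2$ and

$$v-\pi(v)=(q_+-q_-)(v)\int_0^1(q_+^{-1})'\{q_-(v)+t(q_+-q_-)(v)\}\,dt=bv^\mu\Lambda(v).\tag{B.1}$$

By (iii) and (iv), $\Lambda\ge c$ and its derivatives up to order $d$ are bounded. The definition of $\rho$ gives

$$(n\beta_k)^{-1}\le2^{-k(\mu-1)}\rho^{2s+1},\qquad (n\beta_k^2a_k)^{-1}\le2^{-k}\rho^{2s}.\tag{B.2}$$

In particular $h_k\le c_1\rho$, so the cells are well defined.

(a) Every step of $\pi$ from a point of $(a_{k-1},a_k]$ has length at least $c\beta_ka_k$. Since $\beta_k\le1$, this gives $N_k\le C/\beta_k$.

The rescaled map is $\phi(y)=y-\beta_ky^\mu\Lambda(a_ky)$. It satisfies $|\log\phi'|\le C\beta_k$ and $|\phi^{(l)}|\le C\beta_k$ for $2\le l\le d$. The chain rule bounds $|\log(\phi^j)'|$ by $C\beta_kN_k\le C$. If the derivatives of order below $l$ of these iterates are bounded, Faà di Bruno's formula gives

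$$\|(\phi^{j+1})^{(l)}\|_\infty\le(1+C\beta_k)\|(\phi^j)^{(l)}\|_\infty+C\beta_k.$$

Iterating at most $C/\beta_k$ times proves (a) by induction on $l$.

(b) Let $k\ge1$. Clearly $\int W\le N_k$. The support claim follows from (a) and $\pi(0)=0$. By (a), each summand of (2.2) contributes at most $C/h_k$ to $W(y)$, and it contributes only if $y\in\pi^j(I)$. For fixed $y$, the corresponding preimages in $I$ lie on one orbit and are $c\beta_ka_k$ apart. Hence, by (B.2),

$$\|W\|_\infty\le C\{h_k^{-1}+(\beta_ka_k)^{-1}\}\le Cn\beta_k\sigma_k^2.$$

The case $k=0$ follows directly from (B.2).

(c) There are at most $C4^k$ cells of level $k$. The image of one under $\pi^{N_k}$ has length at most $Ch_k$. As $h_k$ is nonincreasing, cells of lower level have length at least $h_k/2$. Each cell therefore has at most $C$ successors.

(d) The first two claims follow from the definition and (B.2). For $\mu\ge2$, (B.2) gives $\sum\sigma_k\le C\rho^s$. For $\mu=1$, the sum is at most $C\rho^s+(K+1)(nb)^{-s/(2s+1)}$, and $K+1\le C\log(nb^2)$. This is at most $Cr_n(b,m)$ both for $m=1$ and for $m\ge2$. ∎

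Part (b) gives $\int W^2\le Cn\sigma_k^2$. The Cauchy–Schwarz inequality and integration by parts then give, respectively,

$$S_q(f)\le C\sqrt n\,\|f\|_\infty,\qquad S_q(\varphi f)\le(\|\varphi\|_\infty+\|\varphi'\|_\infty)S_q(f)\tag{B.3}$$

for bounded $f$ and Lipschitz $\varphi$.

**Proof of Theorem 2.1.** By homogeneity take $L'=1$. On a branch, put $U=u\circ q_+-u(q_+(0))$ and $\Omega=\sup|U|$. Then $\|U\|_s\le C$, and

$$\delta:=U-U\circ\pi=\pm(u\circ q_1-u\circ q_0).$$

*Step 1: integration across one scale.* Let $I$ have level $k\ge1$, and put $\Delta=U-U\circ\pi^{N_k}$. The sum in (2.2) telescopes, so

$$\Big|\int w_{I,l}\Delta\Big|=\Big|\int W_{I,l}\delta\Big|\le\sigma_kT_I(\delta).$$

On $[0,1]$, the function $U(a_k\cdot)$ has uniform norm at most $\Omega$ and top Hölder seminorm at most $Ca_k^s$. By interpolation, its full Hölder norm is at most $C(\Omega+a_k^s)$. By Lemma B.1(a), the same holds for $\Delta(a_k\cdot)$.

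Thus on $I$ the function $\Delta$ is within $C(h_k/a_k)^s(\Omega+a_k^s)$ of a polynomial $P$ of degree below $d$. Equivalence of norms on polynomials gives $\sup_I|P|\le C\max_l|\int w_{I,l}P|$. Since $h_k^s\le\sigma_k$ and $h_k/a_k\le c_12^{-k}$,

$$|U(v)-U(\pi^{N_k}v)|\le C\sigma_k\{1+T_I(\delta)\}+C'c_1^s2^{-ks}\Omega,\qquad v\in I.\tag{B.4}$$

The constant $C'$ does not depend on $c_1$. Fix $c_1$ so that $C'c_1^s\le1/2$.

*Step 2: the derivative near the contact point.* Let $P$ now be the Taylor polynomial of $U'$ at $0$ of degree $d-2$. Then $|U'-P|\le Ca_0^{s-1}$ on $I_0$.

Put $\lambda=1/(2L^2)$. The $d-1$ intervals $[\lambda^{2i+1}a_0,\lambda^{2i}a_0]$, $0\le i\le d-2$, are at least $ca_0$ apart. If $P\ne0$, one of them, say $[\lambda y,y]$, is at distance at least $ca_0/2$ from every complex root of $P$. Factoring $P$ shows that on this interval it has constant sign and $|P|\ge c\sup_{I_0}|P|$.

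For $v\in[y/2,y]$ we have $\pi(v)\ge\lambda y$ and $\delta(v)=\int_{\pi(v)}^vU'$. Therefore

$$\beta_0a_0\sigma_0T_{I_0}(\delta)\ge\Big|\int_{y/2}^y\delta\Big|\ge\Big(c\sup_{I_0}|P|-Ca_0^{s-1}\Big)\int_{y/2}^y\{v-\pi(v)\}\,dv.$$

By (B.1), the last integral is at least $c\beta_0a_0^2$. Since $U(0)=0$, it follows that

$$\sup_{I_0}|U|\le a_0\sup_{I_0}|P|+Ca_0^s\le C\sigma_0\{1+T_{I_0}(\delta)\}.\tag{B.5}$$

This also holds when $P=0$.

*Step 3: summation.* Start at any point of the branch. Apply $\pi^{N_k}$ whenever the current point has level $k\ge1$. The cells visited form a chain.

Every tail of a chain is a chain. So for each $k$, the sum of $T_I(\delta)$ over the visited cells of level at most $k$ is at most $(k+1)S$, where $S=S_q(u\circ q_1-u\circ q_0)$. As $\sigma_k$ is nonincreasing, summation by parts bounds the sum of the corresponding terms $\sigma_kT_I(\delta)$ by $S\sum_k\sigma_k$. Now (B.4) and (B.5) give

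$$\Omega\le C(1+S)\sum_k\sigma_k+\Omega/2.$$

By Lemma B.1(d), $\Omega\le Cr_n(b,m)(1+S)$. Finally, $\mathcal X$ is an interval, and it is the union of the boundedly many intervals $q_+[0,\ell]$. Adding the oscillations of $u$ over them proves the theorem. ∎

Write $E_X$ for expectation given all treatments, and put $\eta_z^\gamma=\hat H_z^\gamma-E_X\hat H_z^\gamma$.

**Lemma B.2.** *For any first stage $q$ as in Section 2.2, possibly depending on the treatments,*

$$E_X\sup_{\gamma\in\Gamma}\Big\{S_q(\eta_z^\gamma)+\sqrt n\,\Big|\int_0^1\eta_z^\gamma\Big|\Big\}\le C.$$

*Proof.* Given the treatments, the outcomes are independent and have densities bounded by $L^2$. Suprema below may be bounded by countable ones, by approximating each $\gamma$ uniformly from above.

*One weight.* Let $W\ge0$, $\int W\le A$ and $\|W\|_\infty\le nB$. We claim that

$$E_X\sup_{t,\gamma}\Big|\int_0^tW\eta_z^\gamma\Big|\le C\sqrt{AB}.\tag{B.6}$$

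This is trivial if $A\le B$, so let $A>B$. Put $\Sigma(t,\gamma)=\int_0^tW\hat H_z^\gamma$, and use the distance $A^{-1}|\int_t^{t'}W|+\|\gamma-\gamma'\|_\infty$. By the entropy bound for Hölder balls [van der Vaart and Wellner (1996), Theorem 2.7.1], $[0,1]\times\Gamma$ has $\epsilon$-nets of log-cardinality at most $C\epsilon^{-1/s}$.

An increment of $\Sigma$ over distance $\epsilon$ is a sum of independent terms bounded by $B$, whose expected absolute values add up to at most $CA\epsilon$. Its variance is thus at most $CAB\epsilon$. Chain through the $2^{-j}$-nets down to a dyadic $\epsilon_*\asymp(B/A)^{s/(s+1)}$. By Bernstein's inequality, the expected maxima of the centered increments add up to at most

$$C\sum_{j\ge0:\,2^{-j}\ge\epsilon_*}\big\{\sqrt{AB}\,2^{-j(1-1/s)/2}+B2^{j/s}\big\}\le C\big\{\sqrt{AB}+B(A/B)^{1/(s+1)}\big\}\le C\sqrt{AB}.$$

The process $\Sigma$ is increasing in both arguments. Within distance $\epsilon_*$ of a net point, it lies between the two values obtained by shifting $\gamma$ by $\pm\epsilon_*$ and $\int_0^tW$ by $\pm A\epsilon_*$, stopping at $t=0$ or $1$ if necessary. These two values cost one more chaining step, and their means differ by at most $CA\epsilon_*\le C\sqrt{AB}$. This proves (B.6).

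Taking $W=1$ bounds the second term of the lemma. Lemma B.1(b) and (B.6) give $E_XT_I^*\le C$, where $T_I^*=\sup_\gamma T_I(\eta_z^\gamma)$.

*One chain.* We use Talagrand's inequality in the following form [Klein and Rio (2005)]. Let $R$ be a countable supremum of sums of centered functions of independent variables. Suppose the summands are bounded by $B_0$ and each sum has variance at most $V_0$. Then, for $x>0$,

$$P\{R>2ER+C(\sqrt{V_0x}+B_0x)\}\le e^{-x}.$$

For a chain $\mathcal C$ beginning at level $k$, the variable $R=\sum_{I\in\mathcal C}T_I^*$ is such a supremum. It is taken over a sign and a choice of $(\gamma,l,t_1,t_2)$ for each cell.

Put $\bar W=\sum_{I\in\mathcal C}W_{I,0}/\sigma_{k(I)}$, where $k(I)$ is the level of $I$. The summand of unit $i$ is at most $\int_{(i-1)/n_z}^{i/n_z}\bar W$ in absolute value. By Lemma B.1(b), the supports of the terms of $\bar W$ have bounded overlap. Hence $\|\bar W\|_\infty\le Cn$ and $\int\bar W^2\le Cn(k+1)$. We may therefore take $B_0=C$ and $V_0=C(k+1)$. Since $E_XR\le C(k+1)$,

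$$P_X\{R>C(k+1)(1+x)\}\le e^{-(k+1)x}.$$

*All chains.* Sum this bound over the $e^{C(k+1)}$ chains, over $k$, and over the boundedly many branches. The result is at most $Ce^{-x}$ for all $x$ above a constant. Integrating in $x$ completes the proof. ∎

**Proof of Theorem 2.2.** The loss is at most $6L^2$, so we may assume $nb^2\ge C_0$. Let $q$ be the true first stage. Put $\zeta=\zeta(q)$, $\tilde\zeta=\zeta(\tilde q)$ and $\tilde r=r_n(\tilde b,\tilde m)\ge n^{-1/2}$. The Dvoretzky–Kiefer–Wolfowitz inequality for the uniform variables $V$ gives $E\zeta^2\le C$. By (2.3),

$$\tilde r(1+\tilde\zeta)\le2r_n(b,m)(1+\zeta).\tag{B.7}$$

Let

$$\Xi=\sup_{\gamma\in\Gamma}\Big\{S_{\tilde q}(\eta_0^\gamma)+S_{\tilde q}(\eta_1^\gamma)+\sqrt n\,\Big|\int\eta_0^\gamma\Big|\Big\}.$$

Since $\tilde q$ depends only on the treatments, Lemma B.2 gives $E_X\Xi\le C$.

For $\gamma\in\Gamma$, condition (i) and implicit differentiation of $g(x,u(x))=\gamma(x)$ give $\|u\|_s\le C$. Hence $H_z^\gamma$ is $C$-Lipschitz. Because $E_X\hat H_z^\gamma=H_z^\gamma\circ q_z^{-1}\circ\hat q_z$,

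$$\|E_X\hat H_z^\gamma-H_z^\gamma\|_\infty\le C\zeta/\sqrt n.$$

By (B.3), replacing $\hat H$ by $H$ in (2.4) changes the criterion by at most $C(\zeta+\Xi)$, uniformly in $\gamma$ and $\tau$. The criterion with $H$ vanishes at $g_\tau$. So for $\gamma=\hat g_\tau$,

$$S_{\tilde q}(H_1^\gamma-H_0^\gamma)+\sqrt n\,\Big|\int H_0^\gamma-\tau\Big|\le C(\zeta+\Xi).\tag{B.8}$$

Let $u$ correspond to this $\gamma$. By (ii), the function $1/\bar p$ from (2.1) is bounded and Lipschitz with constant $C$. Moreover, $\|\tilde q_z-q_z\|_\infty\le(\zeta+\tilde\zeta)/\sqrt n$. The two inequalities in (B.3) now give

$$S_{\tilde q}(u\circ\tilde q_1-u\circ\tilde q_0)\le C(\zeta+\tilde\zeta+\Xi).$$

Apply Theorem 2.1 to $\tilde q$. Every point of $\mathcal X$ is within $(\zeta+\tilde\zeta)/\sqrt n$ of the support determined by $\tilde q$, and $u$ is Lipschitz. Thus

$$\max_{\mathcal X}u-\min_{\mathcal X}u\le C\tilde r(1+\zeta+\tilde\zeta+\Xi).$$

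It remains to fix the level of $u$. Let $F_\varepsilon$ be the distribution function of $\varepsilon$. The number $\int H_0^\gamma=P\{\varepsilon\le u(q_0(V))\}$ lies between $F_\varepsilon(\min_{\mathcal X}u)$ and $F_\varepsilon(\max_{\mathcal X}u)$. It therefore equals $F_\varepsilon(u(x_0))$ for some $x_0\in\mathcal X$. By (ii) and (B.8), $|u(x_0)-e_\tau|\le C(\zeta+\Xi)/\sqrt n$.

Since $|\hat g_\tau-g_\tau|\le L|u-e_\tau|$, these bounds and (B.7) yield

$$\|\hat g-g\|\le Cr_n(b,m)(1+\zeta)(1+\zeta+\Xi).$$

Taking expectations proves the theorem. ∎

**Proof of Theorem 3.1.** The class $\mathcal Q(b,m)$ is nonempty, as it contains $q_0(v)=v$, $q_1(v)=v-bv^m/(2m)$. Fix any $q$ in it. For $\theta$ with $\|\theta\|_s\le1/L$, consider the model

$$g(x,e)=\theta(x)+e,\qquad\varepsilon=\xi-\theta(q_0(V)),$$

where $\xi\sim N(0,1)$ is independent of $V$. It satisfies (i) and (ii).

In arm $0$ the outcome is $\xi$. In arm $1$ it is $\theta(q_1(V))-\theta(q_0(V))+\xi$. The Kullback–Leibler divergence of the sample law from that under $\theta=0$ is therefore

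$$\mathrm{KL}(\theta)=\frac{n_1}2\int_0^1(\theta\circ q_1-\theta\circ q_0)^2.$$

Each $g_\tau$ equals $\theta$ plus a constant. So the distance between two such models, in our loss, is at least half the oscillation of $\theta-\theta'$ on $\mathcal X$. Fix a smooth $\chi$ with values in $[0,1]$, support in $(-1/2,1/2)$ and $\chi(0)=1$. Below, $c_2>0$ is a small constant.

*The first term of (1.3).* Let $v_j$ have order $m$, and put $x_*=q_0(v_j)$. Take

$$h=\min\{(nb^2)^{-1/(2s+2m-1)},\,1/(2L)\},\qquad\theta(x)=c_2h^s\chi\{(x-x_*)/h\}.$$

The difference $\theta\circ q_1-\theta\circ q_0$ vanishes unless $|v-v_j|\le Lh$. There it is at most $Ch^{s-1}bh^m$ in absolute value. Hence $\mathrm{KL}(\theta)\le Cnb^2h^{2s+2m-1}\le C$.

As $\mathcal X$ has length at least $1/L$, the oscillation of $\theta$ on it is $c_2h^s$. The two-point bound [Tsybakov (2009), Theorem 2.2] shows that the minimax risk is at least $ch^s$.

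This proves the theorem for $m\ge2$. It also does so for $m=1$ and $b<(\log n)^{-3}$, because $s/(2s+1)>1/3$ makes the first term of (1.3) the larger one.

*The second term.* Let $m=1$ and $b\ge(\log n)^{-3}$. Take

$$q_0(v)=v,\qquad q_1(v)=\frac{e^bv}{1+(e^b-1)v}.$$

This first stage belongs to $\mathcal Q(b,1)$, with contact points $0$ and $1$. Put $t(x)=b^{-1}\log\{x/(1-x)\}$ and $y(x)=x(1-x)$. Replacing $x$ by $q_1(x)$ increases $t$ by $1$ and changes $\log y$ by at most $b$.

Let $h=(nb)^{-1/(2s+1)}$ and $y_k=2^kh/b$. Let $K$ now be the largest integer with $y_{2K}\le1/48$, so that $K\asymp\log n$. Fix a smooth nondecreasing $\psi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\alpha\in\{i2^{-K}:0\le i<2^K\}$, define

$$\theta_\alpha(x)=c_2h^s\sum_{k=K+1}^{2K}\psi\{y(x)/y_k\}\sum_{j\in\mathbb Z}\chi\{2^k(t(x)-\alpha-j)\}.$$

We check smoothness, separation and divergence.

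For $1\le l\le d$ we have $|t^{(l)}|\le Cb^{-1}y^{-l}$. The $l$th derivative of the $k$th summand is thus at most

$$C\{2^k/(by)\}^l\,1\{y\ge y_k\}=Ch^{-l}(y_k/y)^l\,1\{y\ge y_k\}.$$

These bounds form a geometric series in $k$, so $\|\theta_\alpha^{(l)}\|_\infty\le Cc_2h^{s-l}$. Also $\|\theta_\alpha\|_\infty\le c_2Kh^s\le c_2$ for large $n$. Interpolating between orders $d-1$ and $d$ gives $\|\theta_\alpha\|_s\le Cc_2\le1/L$.

At the point where $t(x)=\alpha$ we have $y>1/8$, so every factor $\psi$ equals $1$. There $\theta_\alpha=c_2Kh^s$, while $\theta_{\alpha'}=0$ for $\alpha'\ne\alpha$. All these functions vanish near $0$. The $2^K$ models and the model $\theta=0$ are therefore at mutual distance at least $c_2Kh^s/2$.

The inner sum over $j$ is unchanged when $x$ is replaced by $q_1(x)$. The factor $\psi(y/y_k)$ changes by at most $Cb$, and only on the set $\{y_k/3\le y\le6y_k\}$. These sets have bounded overlap as $k$ varies. Each consists of two intervals of $t$-length at most $C/b$. Since $dx=by\,dt$, the part of such a set where the inner sum is nonzero has Lebesgue measure at most $Cy_k2^{-k}=Ch/b$. Consequently,

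$$\mathrm{KL}(\theta_\alpha)\le Cn\,c_2^2h^{2s}\,K\,b^2\,(h/b)=Cc_2^2K.$$

For small $c_2$ this is at most $\frac1{10}\log2^K$. Fano's method [Tsybakov (2009), Theorem 2.5] shows that the minimax risk is at least $cKh^s$, which is of order $(nb)^{-s/(2s+1)}\log n$. ∎

Corollary 3.1 follows from Theorems 2.2 and 3.1.
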